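# Welfare Maximization with Economies of Scale

Claude

*Autonomous unpublished manuscript*

**Abstract**

Combinatorial pricing is well understood when each additional copy of a good costs the seller more than the last. For many goods the opposite is true: the first copy is expensive and later copies are cheap. No single buyer may then be willing to pay for production, and the seller must find buyers who can share the cost. For buyers with submodular valuations, the known truthful mechanisms that always recover the cost either solve an NP-hard problem or lose a factor linear in the number of buyers.

We give a polynomial-time, universally truthful mechanism that *never runs a deficit*, for $m$ submodular buyers and $n$ goods with arbitrary decreasing marginal costs. Against every allocation, its expected welfare is at least $(1-\epsilon)$ times that allocation's value, minus $O(\log(nm)\log(1/\epsilon))$ times its cost. For constant $\epsilon$ and polynomially many goods, this factor is optimal even among mechanisms with unlimited computation. If deficits are allowed, a similar guarantee holds for posted item prices with buyers arriving online. No comparable guarantee is possible for XOS buyers with polynomial communication.

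# 1 Introduction

A seller who produces goods for buyers with complex preferences must decide what to make, whom to serve, and what to charge. Blum, Gupta, Mansour and Sharma (2011) studied this problem when marginal costs increase, and showed that simple posted prices give nearly the best possible welfare. They set decreasing marginal costs aside, observing that a seller may have to take a loss before she can make any profit, and that the buyers may then stop coming.

Decreasing marginal costs are common. Software, drugs and network links are all expensive to create and cheap to provide to one more customer. They also change the nature of the problem. With increasing costs, buyers compete, and each can be charged for the cost she causes. With decreasing costs, buyers must cooperate, since a good may be worth producing only if many of them choose it over its substitutes. Yet each would like the others to pay.

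In this work we ask for three properties at once. The mechanism should be truthful, its revenue should cover the production cost on every run, and it should run in polynomial time. The first two are achieved by the Potential Mechanism of Dobzinski and Ovadia (2017). That mechanism optimizes exactly over all allocations, which is NP-hard even for unit-demand buyers. We show that for submodular buyers all three are achievable, with nearly the same welfare guarantee.

A second setting covered by our results is that of public projects. Each project has a building cost and can then be used by any number of agents. If nobody can be excluded, deterministic truthful mechanisms for submodular agents either need exponential communication or lose a polynomial factor (Papadimitriou, Schapira and Singer, 2008). Our mechanism shows that much more is possible with randomization and the right to exclude.

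## 1.1 Our Results and Techniques

We allow the cost of each good to be any monotone submodular function of the set of buyers who receive it. This includes every cost curve with decreasing marginals. For an allocation $O$, let $V(O)$ be its total value and $C(O)$ its production cost. Its welfare is $V(O)-C(O)$.

**Theorem 1.1.** *For every $\epsilon\in(0,1/2]$ there is a universally truthful, individually rational mechanism for submodular buyers whose revenue is always at least its production cost, and whose welfare satisfies*
$$\mathbb E[W(\mathsf{alg})]\ \ge\ (1-\epsilon)\,V(O)-O\big(\log(nm)\log(1/\epsilon)\big)\cdot C(O)$$
*for every allocation $O$. It runs in time polynomial in $n$, $m$ and $\log(1/\epsilon)$, using value and demand queries.*

For constant $\epsilon$, the mechanism therefore obtains a $1-2\epsilon$ fraction of the optimal welfare whenever the optimum's value exceeds its cost by a sufficiently large logarithmic factor. The theorem also gives a polylogarithmic approximation to the *social cost*, the usual objective in cost sharing, when values are polynomially bounded integers (Corollary 3.2).

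A factor of $\Omega(\log m)$ on $C(O)$ is necessary for every truthful mechanism that recovers its cost, even with a single good (Appendix A.2). Submodularity cannot be relaxed to XOS, even without incentives (Appendix A.3).

The proof has two parts. The *Structural Lemma* of Section 2.1 removes incentives and cost recovery from the problem. A *plan* is a hypothetical allocation, and it defines item prices, namely the marginal costs on top of it. The lemma says that it suffices to give a group of buyers a short list of plans that they did not influence. One of these plans must be cheap and must give the group high utility.

Section 3 learns such a list from the other half of the buyers. The learner keeps a logarithmic hierarchy of sets of buyers for each good. It invests in a set only in proportion to the value that the set below it has delivered to buyers not seen before. It also discounts its past investments. Discounting makes the logarithmic loss from learning and the logarithmic loss from cost recovery add rather than multiply.

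In Section 4 we use the same learner to post item prices to buyers who arrive in adversarial order. There a deficit cannot be avoided.

We do not settle everything. Our mechanism is randomized, and its revenue may exceed its cost. We do not know whether the product of the two logarithms is necessary for small $\epsilon$. Cost curves with both increasing and decreasing stretches remain open.

## 1.2 Related work

For increasing marginal costs, Huang and Kim (2015) sharpened the results of Blum et al. (2011), and Azar et al. (2016) treated non-separable convex costs. Blum, Mansour and Yang (2015) studied decreasing marginal costs for unit-demand buyers drawn independently from a distribution. We make no distributional assumption.

The literature on cost sharing mostly concerns buyers with one private number; see Moulin and Shenker (2001), Roughgarden and Sundararajan (2009), and Georgiou and Swamy (2012). Dobzinski, Mehta, Roughgarden and Sundararajan (2008) proved that a logarithmic loss is necessary.

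The closest work is that of Dobzinski and Ovadia (2017), who introduced combinatorial cost sharing. Their deterministic mechanism loses only $H_m\cdot C(O)$, where $H_m$ is the $m$th harmonic number, and can be implemented efficiently for supermodular valuations. Birmpas, Markakis and Schäfer (2019) gave efficient mechanisms for *symmetric* submodular valuations. For general submodular valuations, the best efficient mechanism we know of lets the buyers purchase in turn at marginal cost, and it can lose a factor of $\Omega(m)$ (Appendix A.1).

Our Structural Lemma applies the idea of the Potential Mechanism to a short list of plans. Setting terms for each half of the buyers from the other half is the random sampling method of Goldberg, Hartline and Wright (2001). The learner borrows doubling from online set cover (Alon et al., 2003), and randomized investment from online facility location (Meyerson, 2001). Gupta and Levin (2020) solve online submodular cover with additive costs and no incentives.

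# 2 Model, Notation, and Definitions

There is a set $\mathcal I$ of $n$ items and a set $\mathcal B$ of $m\ge 2$ buyers. Each buyer $b$ has a private valuation $v_b:2^{\mathcal I}\to\mathbb R_{\ge0}$, which is monotone and submodular, with $v_b(\emptyset)=0$. Utilities are quasilinear. A *value query* returns $v_b(S)$. A *demand query* returns a utility-maximizing bundle at given item prices.

Providing item $i$ to the set of buyers $X$ costs $C_i(X)$. Each $C_i$ is public, monotone and submodular, with $C_i(\emptyset)=0$. We write $c_i(b\mid X)=C_i(X\cup\{b\})-C_i(X)$ for the marginal cost. A cost curve with decreasing marginals is the case in which $C_i(X)$ is a concave function of $|X|$.

An allocation $O$ specifies the set $O_i\subseteq\mathcal B$ of recipients of each item. We write $O(b)$ for the bundle of buyer $b$. Thus $V(O)=\sum_b v_b(O(b))$ and $C(O)=\sum_i C_i(O_i)$.

A mechanism is *universally truthful* if it is truthful for every fixed outcome of its coins. It has *no deficit* if its revenue is at least its production cost on every run. We set $H_k=1+\frac12+\dots+\frac1k$ and $H_0=0$.

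A *plan* $T=(T_i)_{i\in\mathcal I}$ is an allocation that is used only to set prices. Under $T$, buyer $b$ is offered item $i$ at price $c_i(b\mid T_i)$. Her utility at these prices is
$$u_b(T)=\max_{S\subseteq\mathcal I}\Big(v_b(S)-\sum_{i\in S}c_i(b\mid T_i)\Big).$$
The empty plan $\emptyset$ offers each item at its stand-alone cost. By submodularity of the costs, $u_b(T)\ge u_b(\emptyset)\ge 0$, and for every set $Y$ of buyers,
$$C_i(Y)\ \le\ C_i(T_i)+\sum_{b\in Y}c_i(b\mid T_i).\tag{1}$$
So once the plan itself has been paid for, its prices cover the cost of whatever is bought.

## 2.1 Structural Lemma

The seller would like to charge the low prices of a large plan, but someone must pay for that plan. The following lemma shows that the buyers can be made to pay for it themselves, at a logarithmic loss.

**Lemma 2.1.** *Let $A$ be a set of $h$ buyers, and let $\mathcal T$ be a nonempty list of plans that does not depend on their reports. There is a deterministic, truthful, individually rational mechanism for $A$ with no deficit, whose welfare is at least*
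$$\max_{T\in\mathcal T\cup\{\emptyset\}}\Big(\sum_{b\in A}u_b(T)-H_h\,C(T)\Big).$$
*It runs in time polynomial in $n$, $m$ and $|\mathcal T|$.*

**Proof of Lemma 2.1:** Let $g_b(T)=u_b(T)-u_b(\emptyset)$. Choose a plan $T\in\mathcal T\cup\{\emptyset\}$ and a set of *members* $X\subseteq A$ to maximize
$$\Phi(T,X)=\sum_{b\in X}g_b(T)-H_{|X|}\,C(T).$$
This can be done by sorting the gains $g_b(T)$ for each plan. Let $\Phi^{-b}$ be the maximum of $\Phi$ over pairs in which $b$ is not a member. It does not depend on the report of $b$.

Each member buys her favorite bundle at the prices of $T$, and also pays the fee
$$f_b=\Phi^{-b}-\big(\Phi(T,X)-g_b(T)\big).$$
Every other buyer buys her favorite bundle at the stand-alone prices and pays no fee.

*Incentives.* Suppose some report of $b$ leads to $(T,X)$. Her utility is then at most $u_b(\emptyset)+\Phi(T,X)-\Phi^{-b}$, with $\Phi$ evaluated at her true valuation. If she is not a member, this holds because $\Phi(T,X)=\Phi^{-b}$. A truthful report attains the bound and maximizes it. The resulting utility is at least $u_b(\emptyset)\ge0$.

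*No deficit.* For each member $b$ we have $\Phi^{-b}\ge\Phi(T,X\setminus\{b\})$, and hence $f_b\ge C(T)/|X|$. So if $X\ne\emptyset$, the fees cover $C(T)$. Apply (1) to the members with the plan $T$, and to the other buyers with the empty plan. Since costs are subadditive, the production cost is at most the item prices collected, plus $C(T)$ if $X\neq\emptyset$.

*Welfare.* By the same bound on the production cost, and since $H_{|X|}\ge1$ when $X\ne\emptyset$, the welfare is at least $\sum_{b\in A}u_b(\emptyset)+\Phi(T,X)$. For every candidate plan $T'$ we have $\Phi(T,X)\ge\Phi(T',A)$, which gives the claim. □

# 3 Algorithm: Learning the Plans

## 3.1 Intuition

A plan that is good for the buyers we have seen need not be good for the others. We therefore let investments grow only as they prove useful to new buyers.

For each item we keep sets of buyers at levels $0,\dots,\Gamma$. The set at level $k$ enters the plan with probability $2^{k-\Gamma}$. If a new buyer finds the item cheap given the set at level $k$, we invest in the set at level $k+1$ on her behalf. That set is twice as likely to be used, so the investment is comparable to the value she has just received in expectation.

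An item that is useful to many buyers soon reaches the top level, which is always in the plan. From time to time we move every set down one level, so that investments that have stopped being useful fade away.

We run $L$ copies of this process, called *layers*, with decreasing thresholds for what counts as cheap. As in the greedy algorithm for set cover, each layer halves our bound on the value that is still missing.

## 3.2 Algorithm

Define
$$L=\lceil\log_2(1/\epsilon)\rceil,\qquad \Gamma=\lceil\log_2(nm^2)\rceil,\qquad p_k=2^{k-\Gamma},\qquad \lambda_\ell=5\cdot2^{L+1-\ell}.$$

**The learner.** The input is a sequence of distinct buyers $b_1,\dots,b_h$, a cost bound $\kappa\ge 0$, and a discount rate $\rho\in[0,1]$. The learner keeps a set $R_{\ell,i,k}\subseteq\mathcal B$ for each layer $\ell\in\{1,\dots,L\}$, item $i$ and level $k\in\{0,\dots,\Gamma\}$. At level $0$ this is always
$$Z_i=\{b: C_i(\{b\})\le\kappa\}.$$
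All other sets start empty. Round $t=1,\dots,h$ processes $b=b_t$ as follows.

1. **Draw a plan.** Using fresh coins, *open* each triple $(\ell,i,k)$ independently with probability $p_k$. Let $T^t_i$ be the union of the open sets of item $i$.
2. **Simulate the buyer.** Set $F=\emptyset$. For $\ell=1,\dots,L$, *visit* in turn each item $i\notin F$ with $b\in Z_i$:
   - Let $w=v_b(F\cup\{i\})-v_b(F)$.
   - Let $k$ be the largest level with $c_i(b\mid R_{\ell,i,k})\le w/\lambda_\ell$. Level $0$ always qualifies.
   - If $(\ell,i,k)$ is open, add $i$ to $F$.
   - If $k<\Gamma$, add $b$ to $R_{\ell,i,k+1}$ with probability $\dfrac{w}{\lambda_\ell\, c_i(b\mid R_{\ell,i,k+1})}$. This is less than $1$ by the choice of $k$.
3. **Discount.** With probability $\rho$, do the following for all $\ell$ and $i$. Replace $R_{\ell,i,k}$ by the old $R_{\ell,i,k+1}$ for $1\le k<\Gamma$, and empty $R_{\ell,i,\Gamma}$.

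After the last round, the learner draws one more plan $T^{h+1}$ as in Step 1.

**The mechanism.** We may assume that $m=2h$ is even, by adding a buyer who has no value and adds no cost. Such a buyer pays nothing.

Order the buyers uniformly at random. Let $B$ be the first half and $A$ the second. For each of the at most $nm$ stand-alone costs $\kappa=C_i(\{b\})$, run the learner on $B$ with $\rho=H_h/h$. Serve $A$ by Lemma 2.1, using the list of all plans drawn in these runs. Serve $B$ in the same way, with the roles of the halves exchanged.

## 3.3 Analysis

Everything rests on the following property of the learner. Expectations in the lemma are over its coins.

**Lemma 3.1.** *Fix the learner's input, and let $O$ be an allocation with $O_i\subseteq Z_i$ for all $i$. Then*
$$\sum_{t=1}^h\mathbb E[u_{b_t}(T^t)]-\rho\sum_{t=1}^h\mathbb E[C(T^t)]-\mathbb E[C(T^{h+1})]$$
$$\ge\ (1-2^{-L})\sum_{t=1}^h v_{b_t}(O(b_t))-5L(\Gamma+\rho h)\,C(O)-(1+\rho h)\frac{L\kappa}{m}.$$

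We first derive the main theorem from it.

**Proof of Theorem 1.1:** Fix all coins. A buyer's report does not affect the list used for her own half. Truthfulness and individual rationality therefore follow from Lemma 2.1. Costs are subadditive, so the combined allocation has no deficit, and its welfare is at least the sum of the two bounds from that lemma. The running time is polynomial.

Fix an allocation $O$. If it is empty, the claim holds because the welfare is nonnegative. Otherwise consider the run on $B$ in which $\kappa$ is the largest $C_i(\{b\})$ with $b\in O_i$. Then $O_i\subseteq Z_i$ for all $i$, and $\kappa\le C(O)$.

For $t\le h$, the plan $T^t$ depends only on $b_1,\dots,b_{t-1}$ and the learner's coins. Given these, $b_t$ and each position in $A$ are uniformly distributed over the remaining buyers. Hence
$$\mathbb E\Big[\sum_{b\in A}u_b(T^t)\Big]=h\,\mathbb E[u_{b_t}(T^t)].$$
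The best plan on the list is at least as good as the average of $T^1,\dots,T^h$. By Lemma 2.1, the expected welfare from $A$ is therefore at least
$$\frac1h\sum_{t=1}^h\mathbb E\Big[\sum_{b\in A}u_b(T^t)-H_h\,C(T^t)\Big]=\sum_{t=1}^h\mathbb E[u_{b_t}(T^t)]-\rho\sum_{t=1}^h\mathbb E[C(T^t)].$$

Apply Lemma 3.1 and average over the order. The buyers of $B$ hold half of $V(O)$ in expectation. Also $\rho h=H_h$ and $1+H_h\le m$. So the last expression is at least
$$(1-\epsilon)\frac{V(O)}2-L(5\Gamma+5H_h+1)\,C(O).$$
The same bound holds for the other half. Adding the two proves the theorem, with the factor $2L(5\Gamma+5H_h+1)$. □

The *social cost* of an allocation is its production cost plus the value it leaves unserved, that is, $\sum_b v_b(\mathcal I)-V(O)+C(O)$.

**Corollary 3.2.** *Suppose values and costs are integers, and $\sum_b v_b(\mathcal I)\le U$ for a known $U\ge2$. With $\epsilon=1/U$, the mechanism is an $O(\log(nm)\log U)$-approximation to the optimal social cost.*

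*Proof.* Let $O$ be optimal. If $C(O)\ge1$, then $\epsilon V(O)\le C(O)$, and Theorem 1.1 gives the claim. If $C(O)=0$, then $u_b(\emptyset)\ge v_b(O(b))$ for every $b$, and Lemma 2.1 gives welfare at least $V(O)$. □

It remains to prove Lemma 3.1. Let $G_\ell$ be the expected sum, over all rounds, of the marginal values $w$ of the items added to $F$ in layer $\ell$. We show that these quantities are large, and then that they pay for the prices and the plans.

### 3.3.1 The Value Collected

**Lemma 3.3.** *For every layer $\ell$,*
$$G_1+\dots+G_\ell\ \ge\ \sum_{t=1}^h v_{b_t}(O(b_t))-\lambda_\ell(\Gamma+\rho h)\,C(O).$$

*Proof.* We track how much it would cost to add $O$ to the sets of layer $\ell$:
$$\Psi=\sum_{i\in\mathcal I}\sum_{k=1}^{\Gamma}\big(C_i(O_i\cup R_{\ell,i,k})-C_i(R_{\ell,i,k})\big).$$
Initially $\Psi=\Gamma\,C(O)$, and it is never negative. It changes in two ways.

- Adding a buyer to a set does not increase $\Psi$, by submodularity of $C_i$. Adding a buyer $b\in O_i$ to $R_{\ell,i,k}$ decreases it by exactly $c_i(b\mid R_{\ell,i,k})$.
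- A discount step removes one nonnegative term for each item and introduces the term $C_i(O_i)$. It increases $\Psi$ by at most $C(O)$.

The expected total decrease due to additions is therefore at most $(\Gamma+\rho h)\,C(O)$.

Call a visit in layer $\ell$ *charged* if $b\in O_i$ and $k<\Gamma$. Given the past, a charged visit decreases $\Psi$ by $w/\lambda_\ell$ in expectation. Hence
$$\mathbb E\Big[\sum_{\text{charged visits}}w\Big]\le\lambda_\ell(\Gamma+\rho h)\,C(O).\tag{2}$$

Now fix a round, and let $F_\ell$ be the set $F$ at the end of layer $\ell$. Consider an item $i\in O(b)\setminus F_\ell$. It was visited in this layer, because $b\in Z_i$. The visit was charged, because level $\Gamma$ is always open. By submodularity of $v_b$, the marginal value of $i$ given $F_\ell$ is at most the $w$ of that visit. So $v_b(O(b))-v_b(F_\ell)$ is at most the sum of $w$ over the charged visits of this round.

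Summed over all rounds, $v_b(F_\ell)$ has expectation $G_1+\dots+G_\ell$. The claim follows from (2). □

### 3.3.2 The Prices and the Cost of the Plans

**Lemma 3.4.** $\displaystyle\sum_{t=1}^h\mathbb E[u_{b_t}(T^t)]\ge\sum_{\ell=1}^L\Big(1-\frac1{\lambda_\ell}\Big)G_\ell.$

*Proof.* Suppose item $i$ is added to $F$ in layer $\ell$ of round $t$. The set $R_{\ell,i,k}$ used in that visit is open and has not changed since Step 1. It is thus contained in $T^t_i$, so the price of $i$ under $T^t$ is at most $w/\lambda_\ell$. The utility $u_{b_t}(T^t)$ is at least the utility of buying the final set $F$. □

**Lemma 3.5.** $\displaystyle\rho\sum_{t=1}^h\mathbb E[C(T^t)]+\mathbb E[C(T^{h+1})]\le\sum_{\ell=1}^L\frac{4G_\ell}{\lambda_\ell}+(1+\rho h)\frac{L\kappa}m.$

*Proof.* Let $D_t$ be the value of
$$\sum_{\ell,i}\sum_{k=1}^\Gamma p_k\,C_i(R_{\ell,i,k})$$
when $T^t$ is drawn. We have $C_i(Z_i)\le m\kappa$ and $p_0\le1/(nm^2)$. By subadditivity,
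$$\mathbb E[C(T^t)]\le\mathbb E[D_t]+L\kappa/m.\tag{3}$$

Let $s_t$ be the increase in this sum during Step 2 of round $t$. Consider a visit to item $i$ in layer $\ell$. Its $w$ and $k$ are determined before we look at any of this round's coins for the pair $(\ell,i)$. The visit therefore contributes $p_kw$ to $G_\ell$ in conditional expectation. It contributes $p_{k+1}w/\lambda_\ell=2p_kw/\lambda_\ell$ to $s_t$ in conditional expectation if $k<\Gamma$, and nothing otherwise. Hence
$$\sum_{t=1}^h\mathbb E[s_t]\le\sum_{\ell=1}^L\frac{2G_\ell}{\lambda_\ell}.$$

A discount step at least halves the sum, so $\mathbb E[D_{t+1}]\le(1-\rho/2)\,\mathbb E[D_t]+\mathbb E[s_t]$. Adding these inequalities and using $D_1=0$ gives
$$\mathbb E[D_{h+1}]+\frac\rho2\sum_{t=1}^h\mathbb E[D_t]\le\sum_{\ell=1}^L\frac{2G_\ell}{\lambda_\ell}.$$
Doubling this inequality and applying (3) proves the claim. □

### 3.3.3 Finishing the Analysis

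**Proof of Lemma 3.1:** By Lemmas 3.4 and 3.5, the left-hand side is at least
$$\sum_{\ell=1}^L\Big(1-\frac5{\lambda_\ell}\Big)G_\ell-(1+\rho h)\frac{L\kappa}m.$$
The thresholds satisfy $1-5/\lambda_\ell=\sum_{j=\ell}^L5/\lambda_j$. The first sum therefore equals
$$\sum_{j=1}^L\frac5{\lambda_j}\,(G_1+\dots+G_j).$$
Apply Lemma 3.3 to each term. Since $\sum_j5/\lambda_j=1-2^{-L}$, the claim follows. □

# 4 Buyers Arriving Online

We now return to buyers who arrive one at a time and purchase at posted item prices. Their order and valuations are fixed in advance by an adversary. A seller who must never run a deficit can achieve nothing here (Appendix A.1), so we drop that requirement.

We allow the seller to ask each buyer value queries after her purchase. The answers affect only later prices, so the buyer gains nothing by lying.

**Theorem 4.1.** *Let $\kappa=\max_{i,b}C_i(\{b\})$. There is a polynomial-time randomized scheme of posted item prices such that, for every order of submodular buyers and every allocation $O$,*
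$$\mathbb E[W(\mathsf{alg})]\ \ge\ (1-\epsilon)\,V(O)-5L\Gamma\,C(O)-L\kappa/m.$$

The last term is a small fraction of the cost of one first copy. It plays the role of the additive loss of Blum et al. (2011).

**Proof of Theorem 4.1:** Run the learner on all $m$ buyers in their order of arrival, with $\rho=0$. Independently of the learner, open each triple $(\ell,i,k)$ *once and for all* with probability $p_k$. Let $\hat T^t$ be the plan formed by these triples from the learner's sets at the start of round $t$. Buyer $b_t$ is offered the prices of $\hat T^t$.

The learner's sets do not depend on the permanent coins, so $\hat T^t$ has the same distribution as $T^t$. Since $\rho=0$, the plans only grow. Each price charged is therefore at least the corresponding price under $\hat T^{m+1}$. By (1), the production cost is at most the revenue plus $C(\hat T^{m+1})$. Hence
$$W(\mathsf{alg})\ge\sum_{t=1}^m u_{b_t}(\hat T^t)-C(\hat T^{m+1}).$$
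Here $Z_i=\mathcal B$ for every $i$, so Lemma 3.1 applies to every allocation and gives the result. □

# A Examples and Lower Bounds

## A.1 Pricing at Marginal Cost

Take one item that costs $1$ to provide to any nonempty set, and $m$ buyers of value $1/2$. At marginal cost nobody buys, although serving everyone gives value $m/2$ at cost $1$.

Every online, individually rational mechanism with no deficit fails on this instance as well. It cannot serve a first buyer, because all the remaining buyers might have value zero.

## A.2 The Necessity of a Logarithmic Factor

The following argument is essentially that of Dobzinski et al. (2008).

**Lemma A.1.** *Suppose a truthful, individually rational mechanism with no deficit guarantees $\mathbb E[W]\ge V(O)/2-\gamma\,C(O)$ for all $O$. Then $\gamma\ge(\ln m-3)/16$.*

*Proof.* Use the item of Appendix A.1. Let the values be independent copies of $Y/(4m)$, where $Y\in[1,m]$ and $\Pr[Y\ge y]=1/y$. Their sum $X$ has mean $(1+\ln m)/4$ and variance at most $1/8$.

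No posted price earns more than $1/(4m)$ from a buyer in expectation. By Myerson (1981), no truthful, individually rational mechanism does either. The expected revenue is thus at most $1/4$, so the item is produced with probability at most $1/4$.

By the Cauchy–Schwarz inequality, the expected welfare is at most $\mathbb E[X]/4+1/4$. The guarantee, applied to the allocation that serves everyone, makes it at least $\mathbb E[X]/2-\gamma$. Comparing the two bounds proves the lemma. □

## A.3 The Necessity of Submodularity

A valuation is *XOS* if it is a maximum of additive valuations. The next lemma is a reduction of a standard kind, and it does not use incentives.

**Lemma A.2.** *Let $q$ be a large prime, $n=q^2$ and $m=\lfloor n^{1/6}\rfloor$. Suppose a randomized algorithm for XOS buyers guarantees $\mathbb E[W]\ge V(O)/\alpha-\gamma\,C(O)$ for all $O$, where $\alpha(\gamma+1)\le m$. Then it uses $2^{\Omega(n^{1/6})}$ bits of communication.*

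*Proof.* The items are the points of $\mathbb F_q^2$. Each costs $1$ to provide to any nonempty set. Let $d=\lfloor q/m^2\rfloor$, and consider the graphs of the $N=q^{d+1}\ge2^{n^{1/6}}$ polynomials of degree at most $d$. Any two of these graphs share at most $d$ points. Buyer $b$ holds a family $P_b$ of graphs and has valuation $v_b(S)=\max_{Q\in P_b}|S\cap Q|$.

If the families are pairwise disjoint, producing the items $S$ gives value at most $|S|+\binom m2d$. The welfare is then at most $q/2$.

If the families share a graph, some allocation has value $mq$ and cost $q$. The algorithm's expected welfare is then at least $q$. Welfare never exceeds $mq$, so it exceeds $q/2$ with probability at least $1/(2m)$.

Running the algorithm $O(m)$ times and evaluating its allocations therefore distinguishes the two cases. By Alon, Matias and Szegedy (1996), a randomized protocol needs $N/m^{O(1)}$ bits to decide whether $m$ subsets of an $N$-element set are pairwise disjoint or share an element. □
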